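\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\newcommand{\inv}{^{-1}}
\newcommand{\fine}{\mathscr{S}_{w_0}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\numberwithin{equation}{section}

\title[A short proof of the K{\i}ral--Nakasuji formula]{A Short Proof of the K{\i}ral--Nakasuji Formula for $\SL_3$-Kloosterman Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
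K{\i}ral and Nakasuji split the long word $\SL_3$ Kloosterman sum into fine Kloosterman sums, and expressed each of these through products of two classical Kloosterman sums. We give a short proof of their formula, for all moduli and all characters. It starts from the definition and uses only B\'ezout's identity, matrix multiplication and a geometric sum. The double cosets are sorted by their bottom row, whose stabilizer is infinite cyclic and acts on the one remaining parameter by translation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}

For nonzero integers $c_1,c_2$, the long word Kloosterman set of $\SL_3$ is
\[
 \Omega_{w_0}(c_1,c_2)=\{A\in\SL_3(\Z): A_{31}=c_1,\ A_{21}A_{32}-A_{22}A_{31}=c_2\}.
\]
The Kloosterman sum $S_{w_0}(\vec m,\vec n;(c_1,c_2))$ is an exponential sum over the double cosets of this set under the integral upper triangular unipotent group $\Gamma_\infty$. K{\i}ral and Nakasuji \cite{KN} grouped its terms by the value of $f=\gcd(A_{31},A_{32})$, so that
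\[
 S_{w_0}(\vec m,\vec n;(c_1,c_2))=\sum_{f\mid\gcd(c_1,c_2)}\fine\Big(\vec m,\vec n;\frac{c_1}{f},\frac{c_2}{f},f\Big).
\]
They called the pieces \emph{fine Kloosterman sums}; the definition is recalled in \eqref{eq:fineSum}. Their main result \cite[Theorem 5.10]{KN} is the identity
\begin{equation}\label{eq:main}
 \fine(\vec m,\vec n;d_1,d_2,f)=f\sum_{\substack{x,y \bmod f\\ xy\equiv1 \ (\mathrm{mod}\ f)\\ f\mid m_2d_2+n_2d_1y}} S(n_1,N(y);d_1)\,S(m_1,M(x);d_2),
\end{equation}
where $S(m,n;c)$ is the classical Kloosterman sum and
\begin{equation}\label{eq:MN}
 N(y)=\frac{m_2d_2+n_2d_1y}{f},\qquad M(x)=\frac{m_2d_2x+n_2d_1}{f}.
\end{equation}
This note gives a short, self-contained proof of \eqref{eq:main}, which is Theorem \ref{thm:main} below. No coprimality is assumed, and $d_1,d_2$ may have either sign.

\subsection{Background and previous literature}

Bump, Friedberg and Goldfeld \cite{BFG} wrote $S_{w_0}$ explicitly in Pl\"ucker coordinates. Stevens \cite{Stevens} bounded it, and Blomer and Buttcane \cite{BB} derived from the Pl\"ucker form a global decomposition involving classical Kloosterman sums. The later formula \eqref{eq:main} has entered work on $\GL_3$ $L$-functions, for instance \cite{Sharma}. We know of two earlier routes to it.

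The first is the original one, pursued for $\SL_4$ in \cite{ON}. In \cite{KN} the Bruhat coordinates are computed in the exterior algebra. After three preparatory lemmas, a suitable member of each double coset is factored along the reduced word $w_0=s_\alpha s_\beta s_\alpha$ as
\begin{equation}\label{eq:product}
 \iota_\alpha(\gamma_2)\,\iota_\beta(\gamma_3)\,\iota_\alpha(\gamma_1),
\end{equation}
where the $\gamma_i$ lie in $\SL_2(\Q)$. Integrality of the product becomes a system of five congruences, and equality of double cosets a system of four more. These are solved after making the parameters coprime to $d_1d_2f$.

The second route is local. D\k{a}browski and Reeder \cite{DR} stratified $p$-adic Kloosterman sets by products like \eqref{eq:product} with factors in $\SL_2(\Z_p)$, and counted the strata. Blomer and Man \cite[Theorem 1]{BM} turned this into an explicit formula for the long word sum on $\GL_n(\Q_p)$, and Linn \cite{Linn} treated general Weyl elements. The paper \cite{BM} is the closest to ours: for $\GL_3$, its summation ranges are those of Proposition \ref{prop:param} with $d_1,d_2,f$ powers of $p$. There the representatives are checked to be inequivalent, and their completeness is deduced from the bijection and the count in \cite[Propositions 3.3 and 3.4]{DR}. To reach \eqref{eq:main} in this way one must still assemble the local factors.

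\subsection{Method of Proof}

We also use the product \eqref{eq:product}, but we factor a matrix only up to left multiplication by $\Gamma_\infty$. All three factors can then be taken in $\SL_2(\Z)$, and no integrality condition arises. Building integral coset representatives from embedded $\SL_2$'s is a known device in the theory of metaplectic Eisenstein series; see Brubaker, Bump and Friedberg \cite{BBF} and Brubaker and Friedberg \cite{BF}.

The double cosets are then found by one orbit--stabilizer argument. The bottom row of the matrix is $(d_1f,\,y_1f,\,y_3)$, and it supplies $\gamma_1$ and $\gamma_3$. What is left is a single entry $y_2$ of $\gamma_2$. The stabilizer of the bottom row is infinite cyclic, and a generator shifts $y_2$ by $d_2f$. This shows at once that the representatives are complete and inequivalent. Since $y_2$ runs over $f$ periods modulo $d_2$, a geometric sum produces the factor $f$ and the divisibility condition in \eqref{eq:main}.

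\subsection{Discussion}

The theorem is due to K{\i}ral and Nakasuji. The Bruhat coordinates of \eqref{eq:product}, which we rederive in a few lines from $A$ and $A\inv$, and a closing geometric sum also appear in \cite{KN}. The simplification lies mainly in the parametrization, which carries the weight of both earlier arguments. Compared with \cite{KN}, we need none of the preparatory lemmas, rational factors, systems of congruences or auxiliary coprimality conditions. Compared with \cite{DR,BM}, which have the wider aim of treating all ranks, we need no stratification theorem, no count of the double cosets and no passage from prime powers to general moduli. None of the results cited above is used in the proof.

\section{Notation and Background}

Write $e(z)=e^{2\pi iz}$ and, for integers $m,n$ and $c\neq0$,
\[
 S(m,n;c)=\sum_{\substack{x,y\bmod c\\ xy\equiv1\ (\mathrm{mod}\ c)}}e\Big(\frac{mx+ny}{c}\Big).
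\]
Let $\U$ be the group of real upper triangular unipotent $3\times3$ matrices, and let $\Gamma_\infty=\U\cap\SL_3(\Z)$. For $\vec n=(n_1,n_2)\in\Z^2$, the character $\psi_{\vec n}(u)=e(n_1u_{12}+n_2u_{23})$ of $\U$ is trivial on $\Gamma_\infty$. For $\gamma\in\SL_2(\Z)$ put
\[
 \iota_\alpha(\gamma)=\bpm\gamma&0\\0&1\epm,\qquad \iota_\beta(\gamma)=\bpm1&0\\0&\gamma\epm,
\]
and let
\[
 w_0=\bpm0&0&1\\0&-1&0\\1&0&0\epm,\qquad t(c_1,c_2)=\diag\Big(c_1,\frac{c_2}{c_1},\frac1{c_2}\Big).
\]

If $A\in\Omega_{w_0}(c_1,c_2)$, the leading principal minors of $w_0\inv A$ are $c_1,c_2,1$. Gaussian elimination therefore gives the unique Bruhat decomposition
\begin{equation}\label{eq:Bruhat}
 A=u_L\,w_0\,t(c_1,c_2)\,u_R,\qquad u_L,u_R\in\U.
\end{equation}

By Cramer's rule, $A_{21}A_{32}-A_{22}A_{31}=(A\inv)_{31}$. So for integers $d_1,d_2\ne0$ and $f\geq1$, the fine Kloosterman set of \cite{KN} is
\[
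 \Omega(d_1,d_2,f)=\{A\in\SL_3(\Z): A_{31}=d_1f,\ (A\inv)_{31}=d_2f,\ \gcd(A_{31},A_{32})=f\}.
\]
Multiplying $A$ on either side by an element of $\Gamma_\infty$ changes none of the three quantities in this definition. The fine Kloosterman sum is
\begin{equation}\label{eq:fineSum}
 \fine(\vec m,\vec n;d_1,d_2,f)=\sum_{A\in\Gamma_\infty\backslash\Omega(d_1,d_2,f)/\Gamma_\infty}\psi_{\vec m}(u_L)\,\psi_{\vec n}(u_R),
\end{equation}
with $u_L,u_R$ as in \eqref{eq:Bruhat} for $c_1=d_1f$ and $c_2=d_2f$.

\section{Bruhat coordinates of a triple product}

Take any three matrices in $\SL_2(\Z)$,
\begin{equation}\label{eq:gammas}
 \gamma_1=\bpm x_1&b_1\\ d_1&y_1\epm,\qquad
 \gamma_2=\bpm x_2&b_2\\ d_2&y_2\epm,\qquad
 \gamma_3=\bpm x_3&b_3\\ f&y_3\epm,
\end{equation}
and let $A=\iota_\alpha(\gamma_2)\iota_\beta(\gamma_3)\iota_\alpha(\gamma_1)$. Multiplying out,
\begin{equation}\label{eq:A}
 A=\iota_\alpha(\gamma_2)\bpm x_1&b_1&0\\ d_1x_3&y_1x_3&b_3\\ d_1f&y_1f&y_3\epm
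  =\bpm *&*&*\\ d_2x_1+d_1x_3y_2&*&*\\ d_1f&y_1f&y_3\epm.
\end{equation}
The inverse $A\inv=\iota_\alpha(\gamma_1\inv)\iota_\beta(\gamma_3\inv)\iota_\alpha(\gamma_2\inv)$ is a product of the same kind. Inverting $\gamma_i$ swaps its diagonal entries and negates the other two, so \eqref{eq:A} also gives
\begin{equation}\label{eq:Ainv}
 A\inv=\bpm *&*&*\\ -(d_1y_2+d_2y_3x_1)&*&*\\ d_2f&-x_2f&x_3\epm.
\end{equation}

\begin{lemma}\label{lem:phase}
Suppose $d_1d_2f\neq0$, and write this matrix $A$ in the form \eqref{eq:Bruhat}. With the rational numbers $N(y_3)$ and $M(x_3)$ given by \eqref{eq:MN},
\[
 \psi_{\vec m}(u_L)\,\psi_{\vec n}(u_R)=e\Big(\frac{n_1y_1+N(y_3)x_1}{d_1}\Big)\,e\Big(\frac{m_1x_2+M(x_3)y_2}{d_2}\Big).
\]
\end{lemma}

\begin{proof}
Here $c_1=d_1f$ and $c_2=d_2f$. By \eqref{eq:Bruhat}, the first column of $A$ is $c_1$ times the last column of $u_L$, and the last row of $A$ is $c_1$ times the first row of $u_R$. Hence \eqref{eq:A} gives
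\[
 (u_L)_{23}=\frac{d_2x_1+d_1x_3y_2}{d_1f},\qquad (u_R)_{12}=\frac{y_1}{d_1}.
\]
The same observation applies to $A\inv=u_R\inv\,w_0\,t(c_2,c_1)\,u_L\inv$. Inversion in $\U$ negates the superdiagonal entries, so \eqref{eq:Ainv} gives
\[
 (u_R)_{23}=\frac{d_1y_2+d_2y_3x_1}{d_2f},\qquad (u_L)_{12}=\frac{x_2}{d_2}.
\]
Finally, collecting the coefficients of $x_1$ and $y_2$,
\[
 m_2(u_L)_{23}+n_2(u_R)_{23}=\frac{N(y_3)x_1}{d_1}+\frac{M(x_3)y_2}{d_2}.\qedhere
\]
\end{proof}

\section{Fine Kloosterman sums for the long word}

Fix integers $d_1,d_2\neq0$ and $f\geq1$, and write $\Omega=\Omega(d_1,d_2,f)$.

\subsection{Parametrization of the fine Kloosterman set}

\begin{proposition}\label{prop:param}
Let $y_1$, $y_2$, $y_3$ run through fixed complete residue systems modulo $d_1$, $d_2f$, $f$ respectively, subject to
\[
 \gcd(y_1,d_1)=\gcd(y_2,d_2)=\gcd(y_3,f)=1.
\]
For each value of $y_i$ choose one matrix $\gamma_i\in\SL_2(\Z)$ of the form \eqref{eq:gammas}. Then the products $\iota_\alpha(\gamma_2)\iota_\beta(\gamma_3)\iota_\alpha(\gamma_1)$ represent every element of $\Gamma_\infty\backslash\Omega/\Gamma_\infty$ exactly once.
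\end{proposition}

\begin{proof}
\emph{The bottom row.} A matrix in $\Omega$ has bottom row $(d_1f,\,y_1f,\,y_3)$ for some integers $y_1,y_3$. We have $\gcd(y_1,d_1)=1$ by the definition of $\Omega$, and $\gcd(y_3,f)=1$ because the determinant is $1$. Left multiplication by $\Gamma_\infty$ fixes this row. Right multiplication by $u\in\Gamma_\infty$ acts on it by
\[
 y_1\mapsto y_1+d_1u_{12},\qquad y_3\mapsto y_3+f(d_1u_{13}+y_1u_{23}).
\]
Since $d_1$ and $y_1$ are coprime, the orbit of $(y_1,y_3)$ is $(y_1+d_1\Z)\times(y_3+f\Z)$, and the stabilizer consists of the matrices
\[
 v_k=I+k\bpm y_1\\-d_1\\0\epm\bpm0&0&1\epm,\qquad k\in\Z.
\]
Thus exactly one pair $(y_1,y_3)$ from our residue systems occurs in each double coset. Fix such a pair. It remains to classify the matrices of $\Omega$ with this bottom row, up to $\Gamma_\infty$ on the left and the $v_k$ on the right.

\emph{The left action.} The matrix $g=\iota_\beta(\gamma_3)\iota_\alpha(\gamma_1)$ has the given bottom row. So the matrices of $\SL_3(\Z)$ with this bottom row are
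\[
 hg,\qquad h=\bpm\gamma&*\\0&1\epm\in\Gamma_\infty\,\iota_\alpha(\gamma),\qquad\gamma\in\SL_2(\Z).
\]
The coset $\Gamma_\infty hg$ determines, and is determined by, the bottom row $(d,y_2)$ of $\gamma$, which can be any coprime pair. By \eqref{eq:Ainv} the lower left entry of $(hg)\inv$ is $df$, so $hg\in\Omega$ if and only if $d=d_2$. The cosets in question are therefore indexed by the integers $y_2$ coprime to $d_2$.

\emph{The right action.} The matrix $g$ sends the column $(y_1,-d_1,0)^{t}$ to $(1,0,0)^t$, and the bottom row of $g\inv$ is $(0,-f,x_3)$. Hence
\[
 hg\,v_k=h\,(gv_kg\inv)\,g=h\bpm1&-kf&kx_3\\0&1&0\\0&0&1\epm g.
\]
So $v_k$ replaces $y_2$ by $y_2-kd_2f$. Two values of $y_2$ give the same double coset precisely when they are congruent modulo $d_2f$.
\end{proof}

\subsection{Evaluation of the sums}

\begin{theorem}[K{\i}ral--Nakasuji]\label{thm:main}
For all $\vec m,\vec n\in\Z^2$, the sum $\fine(\vec m,\vec n;d_1,d_2,f)$ equals
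\[
 f\sum_{\substack{x_3,y_3\bmod f\\ x_3y_3\equiv1\ (\mathrm{mod}\ f)\\ f\mid m_2d_2+n_2d_1y_3}}
 S\Big(n_1,\frac{m_2d_2+n_2d_1y_3}{f};d_1\Big)\,S\Big(m_1,\frac{m_2d_2x_3+n_2d_1}{f};d_2\Big).
\]
In particular, it vanishes when $\gcd(m_2d_2,f)\neq\gcd(n_2d_1,f)$.
\end{theorem}

The summands depend only on $x_3$ and $y_3$ modulo $f$, because $N(y+f)=N(y)+n_2d_1$ and $M(x+f)=M(x)+m_2d_2$.

\begin{proof}
In Proposition \ref{prop:param} take $y_2=y+kd_2$, where $y$ runs through a reduced residue system modulo $d_2$ and $0\le k<f$. Then $x_2$ is congruent to the inverse $\overline y$ of $y$ modulo $d_2$. Write $N=N(y_3)$ and $M=M(x_3)$; both depend only on $\gamma_3$. Lemma \ref{lem:phase} gives
\[
 \fine(\vec m,\vec n;d_1,d_2,f)=\sum_{y_3}\ \sum_{y_1}e\Big(\frac{n_1y_1+Nx_1}{d_1}\Big)\sum_{y}e\Big(\frac{m_1\overline y+My}{d_2}\Big)\sum_{k=0}^{f-1}e(kM).
\]
Since $fM\in\Z$, the sum over $k$ is $f$ if $M\in\Z$, and $0$ otherwise. From $x_3y_3\equiv1\pmod f$ we get $fN\equiv y_3\cdot fM\pmod f$. So $M$ is an integer exactly when $N$ is, that is, when $f\mid m_2d_2+n_2d_1y_3$. In that case the sum over $y$ is $S(m_1,M;d_2)$, and, as $x_1y_1\equiv1\pmod{d_1}$, the sum over $y_1$ is $S(n_1,N;d_1)$. This proves the formula.

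If the formula has any term at all, then $m_2d_2\equiv-n_2d_1y_3\pmod f$ for some $y_3$ coprime to $f$, and so $\gcd(m_2d_2,f)=\gcd(n_2d_1,f)$.
\end{proof}

\begin{remark}
The proof treats each class $y_3=A_{33}$ modulo $f$ separately. If the summand in \eqref{eq:fineSum} is multiplied by $\chi(A_{33})$, for any function $\chi$ of period $f$, the theorem therefore holds with $\chi(y_3)$ inserted. This covers a nebentypus character on $\Gamma_0(q)$, the subgroup defined by $q\mid\gcd(A_{31},A_{32})$.
\end{remark}

\end{document}
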